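\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The residue formula for Verlinde sums]
{A telescoping proof of the residue formula for Verlinde sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of Szenes' formula \cite{Sz1}, which writes the Verlinde sum $V_k^{\SL_n}(g)$ as a single iterated residue. The simplest of these sums is
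\[
V_k^{\SL_2}(g)=(2k)^{g-1}\sum_{m=1}^{k-1}\Bigl(2\sin\frac{\pi m}{k}\Bigr)^{2-2g}.
\]
The sums come from conformal field theory \cite{Ve}. For $k\ge n$, the number $V_k^{\SL_n}(g)$ is the dimension of the space of theta functions of level $k-n$ on the moduli space of $\SL_n$-bundles over a curve of genus $g$ \cite{BL,Fa}. The residue formula shows, without any geometry, that this number is a polynomial in $k$, and it computes the coefficients.

In \cite{Sz1} the formula is derived for $\SL_3$ from a matrix of two-dimensional residues, using its column sums and two symmetries of its entries. The formula for $\SL_n$ is stated there without proof. Szenes later proved residue theorems for arbitrary hyperplane arrangements, first for rational sums \cite{Sz2} (see also \cite{BV}) and then for trigonometric sums \cite{Sz3}. His method rests on partial fractions in several variables, broken circuit bases, and deletion and restriction. The later work \cite{LM,ST} builds on \cite{Sz3}.

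The argument closest to ours is that of Jeffrey and Kirwan. They prove the rational analogue for $\SU_n$ in \cite[\S2]{JK} and treat the Verlinde numbers in \cite[\S11]{JK}. Their induction on $n$ sums along one line at a time and moves the resulting residues to a standard position by transpositions, so that it carries along a sum over a Weyl group.

From \cite{Sz1,JK} we take the idea of applying the residue theorem in one variable and exploiting the symmetry among the poles. The simplification is to work with an \emph{unordered} set of roots of unity having one marked point. This produces numbers $S_1,\dots,S_n$ such that, up to a common factor,
\begin{itemize}
\item $S_1$ is the Verlinde sum and $S_n$ is the iterated residue;
\item the residue theorem on the Riemann sphere reads $S_j+S_{j+1}=0$.
\end{itemize}
No permutations, partial fractions or multidimensional residues appear, and the proof is the same for every $n$.

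In \S\ref{sums} we fix notation and write the Verlinde sum as a sum over subsets. The theorem and its complete proof are in \S\ref{resi}. As an application, in \S\ref{zeta} we deduce polynomiality and a residue formula for the multiple $\zeta$-values in the leading coefficient.

\section{Verlinde sums and sets of roots of unity}\label{sums}

\begin{notation}
Fix integers $n\ge2$, $g\ge2$ and $k\ge1$. We write $I=\sqrt{-1}$, and $\mu_k$ for the group of $k$th roots of unity. Put
\[
\phi(X)=(2-X-X^{-1})^{1-g}.
\]
This function is holomorphic on $\Pro^1\setminus\{1\}$, vanishes at $0$ and $\infty$, and satisfies $\phi(X)=\phi(X^{-1})$. For a finite set $B\subset\C^*$ let
\[
\Phi(B)=\prod_{\{a,b\}\subset B}\phi(a/b),
\]
the product being over unordered pairs of distinct elements. We abbreviate $A\cup\{t\}$ to $A\cup t$, and $A\setminus\{t\}$ to $A\setminus t$.
\end{notation}

By definition (cf.\ \cite[\S2]{Sz1}),
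\[
V_k^{\SL_n}(g)=(nk^{n-1})^{g-1}\sum_\tau\ \prod_{i<l}|\tau_i-\tau_l|^{2-2g},
\]
where $\tau$ runs over the conjugacy classes of $\SU_n$ which have distinct eigenvalues $\tau_1,\dots,\tau_n$ and central $k$th power.

A class with distinct eigenvalues can be written uniquely as $\tau_i=e^{2\pi I\theta_i}$, with $\theta_1>\dots>\theta_n>\theta_1-1$ and $\sum\theta_i=0$. Its $k$th power is central exactly when all the $k(\theta_i-\theta_n)$ are integers. Thus $\tau\mapsto\{\tau_1/\tau_n,\dots,\tau_{n-1}/\tau_n\}$ is a bijection from our classes onto the $(n-1)$-element subsets of $\mu_k\setminus1$. Since $|a-b|^{2-2g}=\phi(a/b)$ on the unit circle, we obtain the standard expression (cf.\ \cite{Za,JKS})
\begin{equation}\label{subsets}
V_k^{\SL_n}(g)=(nk^{n-1})^{g-1}\sum_{\substack{A\subset\mu_k\setminus1\\|A|=n-1}}\Phi(A\cup1).
\end{equation}

\section{Residue formulas}\label{resi}

Following \cite{Sz1}, consider the form
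\[
\kappa(X)=\frac{X^k+1}{X^k-1}\,\frac{k\,dX}{2X}.
\]
Its poles are simple and lie at $0$, $\infty$ and the points of $\mu_k$. The residue at each point of $\mu_k$ is $1$, and $\kappa(aX)=\kappa(X)$ for $a\in\mu_k$.

We begin with $\SL_2$. The zeros of $\phi$ cancel the poles of $\kappa$ at $0$ and $\infty$, so the residue theorem gives
\[
\sum_{t\in\mu_k\setminus1}\phi(t)+\Res_{X=1}\phi(X)\kappa(X)=0.
\]
The first term counts a moving point $t$ at the free roots of unity, and the second is the contribution of its collision with the point $1$. In higher rank we let the point formed in a collision move on and collide again.

\begin{defn}
For a finite set $A\subset\C^*$ and $t\in\C^*\setminus A$, let
\begin{equation}\label{rec}
\begin{aligned}
R_1(t;A)&=\Phi(A\cup t),\\
R_{j+1}(t;A)&=\Res_{X=1}R_j(Xt;A\cup t)\,\kappa(X).
\end{aligned}
\end{equation}
\end{defn}

\begin{lem}\label{hol}
The $R_j$ are well defined. For all $j\ge1$ and $m\ge0$ there is a holomorphic function $H_{j,m}$ on $(\Pro^1\setminus1)^m$ such that
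\[
R_j(t;A)=\Phi(A\cup t)\,H_{j,m}(t/a_1,\dots,t/a_m)
\]
for every $m$-element set $A=\{a_1,\dots,a_m\}\subset\C^*$ and every $t\in\C^*\setminus A$.
\end{lem}

\begin{proof}
Take $H_{1,m}=1$, and suppose the statement holds for $j$ and all $m$. Adding the point $Xt$ to $A\cup t$ multiplies $\Phi$ by $\phi(X)\prod_i\phi(Xt/a_i)$. So the statement for $j+1$ holds with
\[
H_{j+1,m}(u)=\Res_{X=1}H_{j,m+1}(Xu_1,\dots,Xu_m,X)\,\phi(X)\prod_{i=1}^m\phi(Xu_i)\,\kappa(X).
\]
For $u$ in a compact subset of $(\Pro^1\setminus1)^m$, this residue is an integral over one fixed small circle around $X=1$, on and inside which $Xu_i\ne1$. It is therefore holomorphic in $u$.
\end{proof}

We can now prove Theorem 3.2 of \cite{Sz1} together with the formula for $\SL_n$ announced after it. Let $X_1,\dots,X_{n-1}$ be the simple roots of $\SL_n$, written multiplicatively. The set $\Delta^+$ of positive roots consists of the products $X_iX_{i+1}\cdots X_l$ with $i\le l$. Put $W^2=\prod_{\alpha\in\Delta^+}(\alpha-2+\alpha^{-1})$. Iterated residues are taken from right to left, each with the remaining variables fixed and generic.

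\begin{thm}[Szenes' formula]\label{main}
For $n\ge2$, $g\ge2$ and $k\ge1$,
\begin{multline}\label{sln}
V_k^{\SL_n}(g)=(-1)^{n-1+(g-1)|\Delta^+|}\,(nk^{n-1})^{g-1}\\
\times\Res_{X_{n-1}=1}\cdots\Res_{X_1=1}W^{-2(g-1)}
\prod_{i=1}^{n-1}\frac{X_i^k+1}{X_i^k-1}\,\frac{k\,dX_i}{2X_i}.
\end{multline}
In particular,
\begin{multline}\label{sl3}
V_k^{\SL_3}(g)=(3k^2)^{g-1}\Res_{Y=1}\Res_{X=1}
\frac{X^k+X^{-k}}{X^k-X^{-k}}\,\frac{Y^k+Y^{-k}}{Y^k-Y^{-k}}\\
\times\frac{(-1)^{g-1}}{\bigl((X-X^{-1})(Y-Y^{-1})(XY-(XY)^{-1})\bigr)^{2(g-1)}}\,
\frac{k^2\,dX\,dY}{XY}.
\end{multline}
\end{thm}

\begin{proof}
For $1\le j\le n$ set
\[
S_j=\sum_{\substack{A\subset\mu_k\\|A|=n-j}}\ \sum_{t\in\mu_k\setminus A}R_j(t;A).
\]
Let $j<n$, and fix $A\subset\mu_k$ with $|A|=n-j$. By Lemma \ref{hol}, $R_j(t;A)$ is holomorphic in $t\in\Pro^1\setminus A$. It vanishes at $0$ and $\infty$, since $A$ is not empty and $\Phi(A\cup t)$ contains a factor $\phi(t/a)$. Hence the form $R_j(t;A)\kappa(t)$ is singular only on $\mu_k$.

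At $t\in\mu_k\setminus A$ its residue is $R_j(t;A)$. At $a\in A$, substitute $t=Xa$ and use $\kappa(Xa)=\kappa(X)$: by \eqref{rec} the residue is $R_{j+1}(a;A\setminus a)$. The residue theorem gives
\[
\sum_{t\in\mu_k\setminus A}R_j(t;A)+\sum_{a\in A}R_{j+1}(a;A\setminus a)=0.
\]
Now sum over $A$. Each pair indexing $S_{j+1}$ occurs exactly once as $(a;A\setminus a)$, so $S_j+S_{j+1}=0$. Therefore $S_1=(-1)^{n-1}S_n$. By Lemma \ref{hol}, $R_j$ is unchanged when $t$ and $A$ are rotated together. We may thus fix $t=1$ in both sums and cancel a factor $k$:
\begin{equation}\label{ends}
\sum_{\substack{A\subset\mu_k\setminus1\\|A|=n-1}}\Phi(A\cup1)=(-1)^{n-1}R_n(1;\varnothing).
\end{equation}

It remains to match notation. Put $z_n=1$ and $z_i=X_iz_{i+1}$. The positive roots are the ratios $z_i/z_l$ with $i<l$, so
\[
R_1(z_1;\{z_2,\dots,z_n\})=(-1)^{(g-1)|\Delta^+|}\,W^{-2(g-1)}.
\]
The points $z_{j+1},\dots,z_n$ do not involve $X_j$. So by \eqref{rec}, taking the residue against $\kappa(X_j)$ at $X_j=1$ turns $R_j(z_j;\{z_{j+1},\dots,z_n\})$ into $R_{j+1}(z_{j+1};\{z_{j+2},\dots,z_n\})$. After $n-1$ steps we reach $R_n(1;\varnothing)$. Thus \eqref{subsets} and \eqref{ends} give \eqref{sln}. For \eqref{sl3}, take $n=3$ and use the local coordinates $X,Y$ near $1$ given by $X_1=X^2$, $X_2=Y^2$.
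\end{proof}

For example, take $n=3$, $g=2$ and $k=6$, the case tabulated in \cite{Sz1}. Multiplied by $3k^2/k$, the three numbers $S_j$ are
\begin{align*}
18S_1&=3\cdot36+6\cdot9+4=166,\\
18S_2&=-45-29-18-29-45=-166,\\
18S_3&=166.
\end{align*}

\begin{rem}
The condition $g\ge2$ is implicit in \cite{Sz1} and cannot be dropped. For $g=1$ the two sides of \eqref{sln} are $\binom{k-1}{n-1}$ and $(-1)^{n-1}$. For $g=0$ and $k=n$ they are $1$ and $0$.
\end{rem}

\begin{rem}
The proof of \eqref{ends} uses only the properties of $\phi$ and $\kappa$ listed after their definitions. It applies unchanged to any other function and form with these properties, for instance to the form $k\,dX/(X(X^k-1))$.
\end{rem}

Finally, substitute $X_i=e^{2Ix_i}$, so that $\kappa(X_i)=k\cot(kx_i)\,dx_i$. Writing $x_{il}=x_i+\dots+x_l$ for $1\le i\le l\le n-1$, we get
\begin{equation}\label{cot}
V_k^{\SL_n}(g)=(-1)^{n-1}(nk^{n-1})^{g-1}
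\Res_{x_{n-1}=0}\cdots\Res_{x_1=0}
\frac{\prod_i k\cot(kx_i)\,dx_i}{\prod_{i\le l}(2\sin x_{il})^{2g-2}}.
\end{equation}

\section{Multiple $\zeta$-values and the leading coefficient}\label{zeta}

For large $k$ the Verlinde sums are governed by the series which occur in Witten's formulas for the volumes of the moduli spaces \cite{Wi}. The following consequence of Theorem \ref{main} is known (cf.\ \cite{Sz1,Sz2,JK}). We include it to show that it needs no second residue computation. As above, $m_{il}=m_i+\dots+m_l$.

\begin{cor}
The number $V_k^{\SL_n}(g)$ is a polynomial in $k$ with rational coefficients, of degree $(n^2-1)(g-1)$. Its leading coefficient is $n^gZ$, where
\begin{multline}\label{wz}
Z:=\sum_{m_1,\dots,m_{n-1}\ge1}\ \prod_{i\le l}(2\pi m_{il})^{2-2g}\\
=\frac{(-1)^{n-1}}{n}\Res_{x_{n-1}=0}\cdots\Res_{x_1=0}
\frac{\prod_i\cot(x_i)\,dx_i}{\prod_{i\le l}(2x_{il})^{2g-2}}.
\end{multline}
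\end{cor}

\begin{proof}
Let $N=n(n-1)(g-1)$. For $f$ holomorphic near $0\in\C^{n-1}$, put
\[
L(f)=\Res_{x_{n-1}=0}\cdots\Res_{x_1=0}
\frac{f}{\prod_{i\le l}(2x_{il})^{2g-2}}\prod_i\frac{dx_i}{x_i}.
\]
Taking the residues one at a time shows that $L(f)$ is a fixed finite $\Q$-linear combination of Taylor coefficients of $f$. Rescaling $x$ shows that only coefficients of total degree $N$ occur. The residue in \eqref{cot} is $L(f)$ for
\[
f=\prod_i kx_i\cot(kx_i)\prod_{i\le l}\Bigl(\frac{x_{il}}{\sin x_{il}}\Bigr)^{2g-2}.
\]
Hence the sum $\Sigma_k$ over $A$ in \eqref{subsets} is a rational polynomial in $k$ of degree at most $N$, and its coefficient of $k^N$ is $(-1)^{n-1}L\bigl(\prod_i x_i\cot x_i\bigr)$. Since $Z>0$, all the assertions will follow once we show that $k^{-N}\Sigma_k\to nZ$.

Describe $A\cup1$ by its successive gaps $2\pi m_1/k,\dots,2\pi m_n/k$ around the circle, starting at $1$. Here $m_i\ge1$ and $m_1+\dots+m_n=k$. The summand $\Phi(A\cup1)$ is invariant under cyclic shifts of the gaps. If $\nu$ denotes the number of maximal gaps, it follows that
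\[
k^{-N}\Sigma_k=n\sum_{m_n=\max_i m_i}\frac1\nu
\prod_{i\le l\le n-1}\Bigl(2k\sin\frac{\pi m_{il}}{k}\Bigr)^{2-2g}.
\]
In this sum $m_{il}\le(1-1/n)k$, so $k\sin(\pi m_{il}/k)\ge c\,m_{il}$ with $c>0$ depending only on $n$. The terms are therefore bounded by a constant times $(m_1\cdots m_{n-1})^{-2}$. For fixed $m_1,\dots,m_{n-1}$ and large $k$, the gap $m_n$ is the only maximal one, and the term tends to the corresponding term of $Z$. Dominated convergence completes the proof.
\end{proof}

For $n=3$ and $g=2$, formula \eqref{wz} gives the classical value
\[
\sum_{a,b\ge1}\frac1{a^2b^2(a+b)^2}=\frac{\pi^6}{2835}.
\]

\end{document}
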